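# Simultaneous Point Placement for Mesh Smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider moving all interior vertices of a planar triangular mesh at once, keeping its boundary and connectivity fixed. For every $\theta>0$ we give a polynomial time algorithm that, whenever a mesh of a simple polygon can be smoothed to have all angles at least $\theta$, finds a placement whose angles are at least a positive constant depending only on $\theta$. The algorithm extends to polygons with any fixed number of holes. With unboundedly many holes, under the same promise, it is NP-hard even to find a placement without inverted elements.

## 1 Introduction

Mesh smoothing improves a finite element mesh by moving its interior vertices. When a single vertex moves, the problem is well understood. Following Matoušek et al. [MSW] and Freitag et al. [FJP], Amenta, Bern, and Eppstein [ABE] showed that for many quality measures the best position solves a quasiconvex program and can be found in linear time.

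The purpose of smoothing, however, is a good mesh, and a sweep of optimal single-vertex moves carries no guarantee of finding one. When all vertices move together, convexity is lost. Already for a simple polygon the space of valid placements can have complicated topology [Lu]. Earlier work on the global problem falls into three groups:

- *Linear methods* put each vertex at a weighted average of its neighbors. The result is valid when the boundary is convex [Tu, Fl], and in certain other cases [GGT]. It may be nearly degenerate [DF], and for a general polygon it may be tangled.
- *Circle packing* gives angles bounded below in terms of the maximum degree [MP], but does not respect a prescribed boundary.
- *Numerical optimization* works well in practice, but its guarantees are conditional. Lipman [L1] searches a convex subset of the good placements, which may be empty although good placements exist. Du et al. [Du] and Garanzha et al. [G1, G2] obtain valid or low-distortion placements provided that certain nonconvex energies are minimized well enough.

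We know of no earlier polynomial time algorithm that is guaranteed to find a well-shaped placement, or even a valid one, whenever a well-shaped placement exists.

In this paper we give one. If an $n$-vertex mesh of a polygon with $k$ holes has a placement with minimum angle $\theta$, we find a placement with minimum angle at least $\theta'$ in time $n^{C(k+1)}$, where $\theta'>0$ and $C$ depend only on $\theta$ (Theorem 2). The polygon may be nonconvex, the element sizes may range over exponentially many orders of scale, and no starting placement is needed. The same guarantee follows for aspect ratio, and for the other shape measures that are bounded exactly when the minimum angle is. The restriction on holes cannot be removed unless P = NP (Theorem 3).

The main step is structural. We show that if there is a good placement, then there is one that is a smooth function of the circle packing of the mesh, on the scale of the distance to the boundary (Theorem 1). Such a placement can be described by boundedly many parameters in each region whose size is comparable to its distance from the boundary. These regions are arranged like tiles in the hyperbolic plane. As in work of Kisfaludi-Bak [KB] and Kopczyński [Ko], they have separators of logarithmic size, so dynamic programming applies.

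Our results concern what is possible in polynomial time. We have not estimated $\theta'$ or $C$, and do not propose the algorithm for practical use.

## 2 Circle Packing Coordinates

A *mesh* $T$ is an oriented simplicial triangulation of a disk with $k$ holes. Its boundary vertices have prescribed positions, which map its boundary, preserving orientation, homeomorphically onto that of a polygon $P$ with $k$ holes. A *placement* assigns positions to the interior vertices and is extended linearly over triangles. It is *valid* if every triangle is positively oriented; it is then a homeomorphism onto $P$ [L2]. It is *$\theta$-good* if, in addition, all angles are at least $\theta$.

Through Section 5 we fix $\theta$ and a $\theta$-good placement $f$, which is unknown to the algorithm. In particular $T$ has bounded degree. The letters $c,C$ denote positive constants depending only on $\theta$. We write $a\lesssim b$ for $a\le Cb$, and $a\approx b$ for $a\lesssim b\lesssim a$. Closed disks are written $B(x,R)$.

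Attach a ring of triangles to each boundary cycle of $T$, and close each ring with a disk triangulated in zigzag fashion. This gives a triangulated sphere of bounded degree. Take its Koebe circle packing, with outer face in the cap of the outer boundary. We identify each vertex $v$ of $T$ with the center of its circle, and write $\ell_v$ for the radius. By the ring lemma [RoS], adjacent radii in $T$ are comparable. So $T$ becomes a triangulation of a polygon $\Omega$ with all angles $\gtrsim1$, and placements become piecewise linear maps on $\Omega$. Put
$$\rho(x)=\operatorname{dist}(x,\partial\Omega),\qquad \sigma(x)=\operatorname{dist}(f(x),\partial P),\qquad \Lambda(x)=\sigma(x)/\rho(x).$$
Let $L_v$ be the length of the longest edge at $v$ in the placement $f$. We use two groups of standard facts.

**Element sizes.** In a triangulation with angles $\gtrsim1$, touching triangles have comparable diameters. A curve in the domain from a simplex $S$ to a simplex disjoint from $S$ has length $\gtrsim$ the diameter of the triangles at $S$. Indeed, the sum of the hat functions of the vertices of $S$ drops from one to zero along the curve. Consequently, if a curve of length $R$ in the domain joins triangles $\Delta$ and $\Delta'$, then
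$$\operatorname{diam}\Delta\lesssim R+\operatorname{diam}\Delta'. \tag{1}$$
This applies both in $\Omega$ and in $P$. Also, $\ell_v\lesssim\rho(v)$ and $L_v\lesssim\sigma(v)$ at interior vertices.

**Distortion.** The map $f$ is $C$-quasiconformal. By the local distortion theorems for such maps [GO, V], there are $c_0,\alpha\in(0,1/2]$, depending only on $\theta$, such that for interior $x$ and $y,z\in B(x,c_0\rho(x))$,
$$c\Big(\frac{|y-x|}{\rho(x)}\Big)^{1/\alpha}\le\frac{|f(y)-f(x)|}{\sigma(x)}\le\min\Big\{\frac12,\ C\Big(\frac{|y-x|}{\rho(x)}\Big)^{\alpha}\Big\}, \tag{2}$$
$$|y-x|\le2|z-x|\ \Longrightarrow\ |f(y)-f(x)|\lesssim|f(z)-f(x)|. \tag{3}$$
By (3), the image of $B(x,|y-x|)$ contains the disk of radius $c|f(y)-f(x)|$ about $f(x)$.

Each interior vertex $v$ lies at depth $\gtrsim\ell_v$ in the convex hull of its neighbors. So we can fix weights $\lambda_w\gtrsim1$ on its neighbors with $\sum\lambda_w=1$ and $\sum\lambda_ww=v$. Their dependence on $v$ is left implicit.

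We will need a distance that can always be decreased by stepping to a neighbor. Euclidean distance can fail to do this, but the power distance
$$N_y(v)=|v-y|^2-\ell_v^2+\ell_y^2$$
does. It is nonnegative, and $N_y(y)=0$. Fix an integer $p$ with $2p\ge1/\alpha+4/\alpha^2$.

**Lemma 1.** *Let $v\ne y$ be interior vertices with $d=|v-y|\le c_0\rho(y)$, and let $\beta=\ell_v/d\le1$. Then $N_y(v)\approx d^2$. The numbers $\psi_w=(N_y(w)/N_y(v))^p-1$, for neighbors $w$ of $v$, satisfy*
$$|\psi_w|\lesssim\beta,\qquad \sum\lambda_w\psi_w\lesssim\beta^2,\qquad \min_w\psi_w\le-c\beta .$$

**Proof:** The edges opposite $v$ miss its closed disk. By compactness of the set of triangle shapes, they are at distance at least $(1+c)\ell_v$ from $v$. Hence $d\ge(1+c)\ell_v$. As also $d\ge\ell_y$, we get $N_y(v)\approx d^2$. Next, $|N_y(w)-N_y(v)|\lesssim\ell_vd$ and
$$\sum\lambda_w(N_y(w)-N_y(v))=\ell_v^2+\sum\lambda_w(|w-v|^2-\ell_w^2)\lesssim\ell_v^2 .$$
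Expanding the $p$th power gives the first two bounds on $\psi$.

If a triangle of the packing has incenter $o$ and inradius $r$, then $|w-o|^2=r^2+\ell_w^2$ at each corner $w$. So the linear interpolant of $N_y$ has gradient $2(o-y)$ on that triangle. On crossing an edge, this gradient jumps toward the side being entered. The interpolant is therefore convex along the segment from $v$ to $y$, and its initial slope there is at most $-N_y(v)/d\le-cd$. The unit direction of the segment is a combination of two edge vectors at $v$ with coefficients in $[0,C/\ell_v]$. Along one of these edges $N_y$ drops by at least $c\ell_vd$. $\Box$

## 3 Laplacian Smoothing with a Target

The placement $f$ may be irregular at every scale. Laplacian smoothing would remove the irregularity, but could drag the mesh across a reflex corner. We therefore add a pull toward $f$, which is strong for large elements and weak for small ones. The pull acts only by changing weights, so each vertex remains an average of its neighbors.

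Call weights $\nu_w$ on the neighbors of $v$ *admissible* if they sum to one and are all at least $\gamma$. We choose the constant $\gamma>0$ small enough that:

- the weights $\lambda$ are admissible;
- in Lemma 1, some admissible $\nu$ has $\sum\nu_w\psi_w\le-c\beta$;
- for each unit vector $e$, some admissible $\nu$ has $\sum\nu_w\langle f(w)-f(v),e\rangle\le-cL_v$.

For the last two, put nearly all the weight on one suitable neighbor.

**Lemma 2.** *For every sufficiently small $\varepsilon>0$ there is a $\delta\in(0,1)$, depending only on $\theta$ and $\varepsilon$, and a placement $h$ such that at each interior vertex $|h(v)-f(v)|\le\varepsilon\sigma(v)$ and*
$$h(v)=\sum\big((1-\tau_v)\lambda_w+\tau_v\nu_w\big)h(w),\qquad \tau_v=\min\Big\{1,\frac{\ell_v}{\delta\rho(v)}\Big\}, \tag{4}$$
*for some admissible $\nu$.*

**Proof:** Let $r$ be small in terms of $\theta$ and $\varepsilon$, and put $\delta=r^{1+\alpha/2}$. For a placement $h$, let $\bar h_v=\sum\lambda_wh(w)$. Let $\pi_v$ be the point nearest to $f(v)$ in the convex set of all admissible averages $\sum\nu_wh(w)$.

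Send each $h(v)$ to the point of $B(f(v),\varepsilon\sigma(v))$ nearest to $(1-\tau_v)\bar h_v+\tau_v\pi_v$. This is a continuous self-map of a product of disks, so it has a fixed point $h$ by Brouwer's theorem. At the fixed point,
$$(1-\tau_v)\bar h_v+\tau_v\pi_v-h(v)=\mu_v\,(h(v)-f(v)),\qquad\mu_v\ge0, \tag{5}$$
and $\mu_v=0$ unless $|h(v)-f(v)|=\varepsilon\sigma(v)$. It suffices to show that this last equality never holds. Suppose it holds at $v_0$.

We double the variables, as in the theory of viscosity solutions [CIL]. Consider pairs $(v,y)$ of interior vertices with $t=|v-y|/\rho(y)\le c_0$, and define
$$\Psi(v,y)=\Big(\frac{N_y(v)}{r^2\rho(y)^2}\Big)^p\approx\Big(\frac tr\Big)^{2p},\qquad \Phi(v,y)=\frac{|h(v)-f(y)|}{\sigma(y)}-\Psi(v,y).$$
By the choice of $p$,
$$t>0\ \text{ and }\ \Psi\gtrsim t^{1/\alpha}\quad\Longrightarrow\quad t\gtrsim r^{1+\alpha/4}. \tag{6}$$

*The maximum of $\Phi$ exceeds $\varepsilon$.* Let $e$ be the unit direction of $h(v_0)-f(v_0)$. If $\tau_{v_0}=1$, then (5) puts $\pi_{v_0}$ at distance at least $\varepsilon\sigma(v_0)$ from $f(v_0)$ in direction $e$. Every admissible $\nu$ then satisfies
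$$\varepsilon\sigma(v_0)\le\sum\nu_w\langle h(w)-f(v_0),e\rangle\le\sum\nu_w\langle f(w)-f(v_0),e\rangle+\varepsilon\sigma(v_0)+\varepsilon L_{v_0}.$$
For small $\varepsilon$ this contradicts the choice of $\gamma$. So $\ell_{v_0}<\delta\rho(v_0)$.

Take a neighbor $y$ with $\langle f(y)-f(v_0),e\rangle\le-cL_{v_0}$. It is interior, and the pair $(v_0,y)$ has $t\lesssim\delta$. We have $|h(v_0)-f(y)|\ge\varepsilon\sigma(y)+(c-\varepsilon)L_{v_0}$, so (2) gives $\Phi(v_0,y)\ge\varepsilon+ct^{1/\alpha}-\Psi$. By (6), this exceeds $\varepsilon$ when $r$ is small.

Now let $(v,y)$ maximize $\Phi$. Since $\Phi\le\varepsilon$ on the diagonal, $v\ne y$. Write
$$z=f(y),\quad\sigma=\sigma(y),\quad d=|v-y|,\quad D=|h(v)-z|,\quad m=|f(v)-z|/\sigma,\quad\Psi=\Psi(v,y).$$
The triangle inequality gives $\varepsilon+\Psi<D/\sigma\le\varepsilon+2m$. Thus $\Psi\le2m\le1$, and so $t\lesssim r$ and $m\lesssim r^\alpha$. For small $r$, all pairs of vertices within distance $Cd$ of $y$ are therefore among those over which we maximized.

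*Moving $y$.* The image of $B(y,d)$ contains a disk of radius $cm\sigma$ about $z$, and hence a point at distance $D+cm\sigma$ from $h(v)$. By convexity of distance, some vertex $y'$ of a triangle meeting $B(y,d)$ has $|h(v)-f(y')|\ge D+cm\sigma$. By (1), $|y'-y|\lesssim d$. Hence $\Psi(v,y')\lesssim\Psi$, and $\sigma(y')\le(1+Cm)\sigma$ by (3). Maximality gives
$$\frac D\sigma-\Psi\ \ge\ \frac{D/\sigma+cm}{1+Cm}-C\Psi .$$
As $D/\sigma$ is small, this forces $\Psi\gtrsim m$. So $\Psi\approx m\gtrsim t^{1/\alpha}$, and (6) applies. The ratio $A=d/(\delta\rho(v))\approx t/\delta$ thus satisfies
$$r^{-\alpha/4}\lesssim A\lesssim r^{-\alpha/2}. \tag{7}$$

*Moving $v$.* Use the notation of Lemma 1, and write $\tau=\tau_v=\min\{1,A\beta\}$. Take an admissible $\nu$ with $\sum\nu_w\psi_w\le-c\beta$. Put
$$q(w)=|h(w)-z|^2,\quad a=h(v)-z,\quad b=f(v)-z,\quad \xi=\sum\nu_wh(w)-\pi_v .$$
Since $\pi_v$ is a nearest point, $\langle\xi,\pi_v-f(v)\rangle\ge0$. Therefore
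$$\sum\nu_wq(w)-q(v)\ge|\pi_v+\xi-z|^2-|a|^2\ge2\langle a,\pi_v-h(v)\rangle+|\xi|^2-2|\xi||b| .$$
Since $|\xi|\le2\max_w|h(w)-h(v)|$, we also have
$$\sum\lambda_wq(w)-q(v)=2\langle a,\bar h_v-h(v)\rangle+\sum\lambda_w|h(w)-h(v)|^2\ge2\langle a,\bar h_v-h(v)\rangle+c|\xi|^2 .$$
Combine these with weights $\tau$ and $1-\tau$. By (5), the inner products add up to $2\mu_v\langle a,h(v)-f(v)\rangle$. This is nonnegative, because $\mu_v>0$ implies $|h(v)-f(v)|=\varepsilon\sigma(v)\ge|b|$. Hence
$$\sum\big((1-\tau)\lambda_w+\tau\nu_w\big)\big(q(w)-q(v)\big)\ge c|\xi|^2-2\tau|\xi||b|\ge-C\tau^2m^2\sigma^2 .$$

On the other hand, $\Phi(w,y)\le\Phi(v,y)$ says that $q(w)\le(D+\sigma\Psi\psi_w)^2$. By Lemma 1, the same sum is at most
$$2D\sigma\Psi\big(C(1-\tau)\beta^2-c\tau\beta\big)+C\sigma^2m^2\beta^2 .$$
Compare the two bounds and divide by $D\sigma\Psi\tau\beta$. Using $D\ge\varepsilon\sigma$, $\Psi\approx m$ and (7), we get
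$$1\lesssim(1-\tau)\frac\beta\tau+\frac m\varepsilon\Big(\frac\beta\tau+\frac\tau\beta\Big)\le\frac1A+\frac m\varepsilon(1+A)\lesssim r^{\alpha/4}+\frac{r^{\alpha/2}}\varepsilon .$$
This is false for small $r$. $\Box$

## 4 Gradients of the Smoothed Placement

We now show that the placement $h$ of Lemma 2 is good and that its derivative varies slowly. Our model is Nirenberg's use of quasiconformality for the gradient of a solution to a planar elliptic equation [Ni]. Nondegeneracy of continuous elliptic mappings is studied in [AN], and a different discrete regularity theory appears in [CLR]. Until we fix $\varepsilon$ at the end of this section, all constants are independent of $\varepsilon$ and $\delta$.

Fix a unit vector $e$ and let $u=\langle h,e\rangle$. Let $W_\Delta$ be the gradient of $u$ on a triangle $\Delta$, viewed as a complex number. Put $M_v=\max_{\Delta\ni v}|W_\Delta|$.

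**Lemma 3.** *For small $\varepsilon$, the placement $h$ is valid. If $\Delta,\Delta'$ share an edge at $v$, then the segment $[W_\Delta,W_{\Delta'}]$ has distance $\gtrsim M_v>0$ from the origin.*

**Proof:** Vertices within two edges of the boundary have $\sigma(w)\lesssim L_w$. So if $v$ is within one edge of the boundary, then on the triangles at $v$ the derivative of $h$ differs from that of $f$ by a relative error $O(\varepsilon)$. These triangles are positively oriented and have $|W_\Delta|\approx M_v$.

Enclose $P$ in a large triangle, and triangulate the exterior and the holes with no further vertices. Each boundary vertex of $P$ is now surrounded by positively oriented triangles, so it is a positive average of its neighbors. By (4), the same holds at interior vertices. The Tutte–Floater theorem [Tu, Fl] says that if the outer face of a triangulation is drawn as a triangle, and every other vertex is a positive average of its neighbors, then the drawing is an embedding. Hence $h$ is valid.

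Next we use a quantitative form of Tutte's $K_{3,3}$ argument. In the extended drawing, the vertices in any open halfplane induce a connected graph. Say that a vertex *straddles* an interval $I$ if its $u$-value lies in $I$ and it has neighbors with values above and below $I$. Three straddling vertices cannot form a face. Nor can they all be adjacent to a connected set of other vertices with values in $I$. In either case we would get a planar graph with a $K_{3,3}$ minor.

Let $o(w)$ be the largest change of $u$ along an edge at $w$. The weights in (4) are at least $\gamma$. So an interior $w$ has neighbors at least $\gamma o(w)$ above it and at least $\gamma o(w)$ below it.

Let $v$ and all its neighbors be interior, and let $\Delta\ni v$. Some corner $x$ of $\Delta$ does not straddle the interval $u(\Delta)$, so this interval has length at least $\gamma o(x)$. We claim that $o(v)\lesssim o(x)$.

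Assume $x\ne v$, and put $K=5/\gamma$. For some $j\le\deg v$ and $M=K^jo(x)$, no neighbor $w$ of $v$ has $M<o(w)\le KM$. Suppose $o(v)>KM$. Let $S$ be the maximal run of consecutive neighbors of $v$, containing $x$, on which $o\le M$. Every vertex in or adjacent to $S$ has its value in $I=[u(v)-2M,u(v)+2M]$. If $S$ is flanked by two distinct neighbors of $v$, then these two and $v$ all straddle $I$, which is impossible. Otherwise every neighbor of $v$ has its value in $I$, contradicting $o(v)>KM$. This proves the claim.

It follows that $|W_\Delta|\approx M_v$ for all vertices $v$, all $\Delta\ni v$, and all $e$. For adjacent triangles write $Dh_{\Delta'}=Dh_\Delta Q$. What we have shown means that $Q$ and $Q^{-1}$ are bounded. Also $\det Q>0$, and $Q-\mathrm{Id}$ has rank at most one. So the determinant is affine along the segment from $\mathrm{Id}$ to $Q$, and all matrices on that segment have bounded inverses. Apply their transposes to $W_\Delta$. $\Box$

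Let $\omega_v\le2$ be the diameter of $\{W_\Delta:\Delta\ni v\}$ divided by $M_v$. For interior $v$, let $\Gamma_v$ be the closed polygon through these gradients, taken in counterclockwise order of the triangles. Put
$$J_v=\oint_{\Gamma_v}\log|\zeta|\;d\arg\zeta .$$

**Lemma 4.** *The polygon $\Gamma_v$ has winding number zero about the origin, and $J_v\le-c\,\omega_v^2+C\tau_v^2$.*

**Proof:** In polar coordinates $(R,\phi)$ at $v$, write $u-u(v)=R\,U(\phi)$. The gradient is $e^{i\phi}(U+iU')$, and filling in the jumps of $U'$ traces out $\Gamma_v$. The curve $U+iU'$ crosses the imaginary axis only clockwise. So if $\Gamma_v$ avoids the origin, its winding number is $1-Z/2$, where $Z$ is the number of zeros of $U$. (This is Banchoff's index [Ba].) Since $h$ is valid, $Z=2$.

Suppose first that $u(v)=\sum\lambda_wu(w)$. This equation persists when any linear function is subtracted from $u$, and it forces $U$ to have a zero. Hence $\Gamma_v$ has winding number at most zero about every point off it. Its signed area is $Q(U,U)/2$, where
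$$Q(U,V)=\int_0^{2\pi}(UV-U'V')\,d\phi .$$

We bound this area by the Fourier proof of Minkowski's inequality. The form $Q$ has exactly one positive direction, and its kernel is spanned by $\cos\phi$ and $\sin\phi$. Since $\sum\lambda_w(w-v)=0$, there is a convex polygon with outer normals in the directions $w-v$ and side lengths $\lambda_w|w-v|$. Its support function $V$ has $Q(V,V)>0$, this being twice its area. Also
$$Q(U,V)=\sum\lambda_w(u(w)-u(v))=0 .$$
So $Q(U,U)<0$ unless $u$ is affine near $v$. Up to scaling, the possible stars and weights lie in a compact set. Therefore $Q(U,U)\le-c(\operatorname{diam}\Gamma_v)^2$. Green's formula now gives
$$J_v=\iint\frac{\operatorname{wind}(\Gamma_v,\zeta)}{|\zeta|^2}\,dA(\zeta)\le-c\,\omega_v^2 .$$

In general, replace $u(v)$ by $\sum\lambda_wu(w)$. By (4), this moves each corner of $\Gamma_v$ by $O(\tau_vM_v)$. If $\tau_v$ is below a small constant, then by Lemma 3 the moving polygon stays at distance $\approx M_v$ from the origin. It sweeps an area $O(\tau_v(\omega_v+\tau_v)M_v^2)$. Applying the previous case to the new polygon gives
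$$J_v\le-c\max\{0,\omega_v-C\tau_v\}^2+C\tau_v(\omega_v+\tau_v),$$
which implies the stated bound. For larger $\tau_v$ the bound holds because $|J_v|\lesssim1$, by Lemma 3 and the vanishing winding number. $\Box$

Let $X$ be the piecewise linear function with $X(v)=\log M_v$. Let $\chi\ge0$ be a function on vertices that vanishes on the boundary, and let $a$ be real. Replacing $\log|\zeta|$ by $\log|\zeta|-a$ does not change $J_v$. The segment associated with an edge $vw$ is traversed in opposite directions by $\Gamma_v$ and $\Gamma_w$. By Lemma 3, the integral over it has absolute value at most $C\min\{\omega_v,\omega_w\}(|X(v)-a|+\omega_v)$. So
$$\Big|\sum_v\chi(v)^2J_v\Big|\lesssim\sum_{vw}|\chi(v)-\chi(w)|\,\big(\chi(v)\omega_v+\chi(w)\omega_w\big)\big(|X(v)-a|+\omega_v\big).$$
Lemma 4 and the Cauchy–Schwarz inequality give
$$\sum_v\chi(v)^2\omega_v^2\lesssim\sum_{vw}(\chi(v)-\chi(w))^2\big((X(v)-a)^2+\omega_v^2\big)+\sum_v\chi(v)^2\tau_v^2 . \tag{8}$$
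Either endpoint of an edge may be taken as $v$.

On each triangle $\Delta$ put $G=\sum_{v\in\Delta}\omega_v/\operatorname{diam}\Delta$. Then $|\nabla X|\lesssim G$ and $\int_\Delta G^2\approx\sum_{v\in\Delta}\omega_v^2\lesssim1$. For a small parameter $s$, define
$$E(x,R)=\int_{B(x,R)}G^2,\qquad Y^2=\delta^{-2}+\sup_xE(x,s\rho(x)).$$
The number $Y\ge1$ is finite because the mesh is finite. Our constants will also be independent of $s$.

**Lemma 5.** *There is an $\alpha'\in(0,1)$, depending only on $\theta$, with the following property. Let $v$ be an interior vertex, let $R\le s\rho(v)$, and put $\eta=Y\,(R/(s\rho(v)))^{\alpha'}$. Then $X$ varies by $O(\eta)$ on $B(v,R)$. If moreover $\eta\le c$ and $\ell_v\le R$, then the gradients $W_\Delta$ on triangles meeting $B(v,R)$ differ by $O(\eta M_v)$.*

**Proof:** Let $x$ be an interior point lying in a triangle of diameter $\ell$, and put $R_0=s\rho(x)$. We first show that
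$$E(x,R)\lesssim Y^2(R/R_0)^{2\alpha'}\qquad(R\le R_0). \tag{9}$$
By (1), there is a constant $C_1$ such that, for $C_1\ell\le R\le R_0$, every triangle meeting the circle of radius $R$ about $x$ lies between the circles of radii $R/C_1$ and $C_1R$. Put $K=2C_1^2$, and suppose $C_1\ell\le R\le R_0/K$.

Let $\chi$ equal one on $B(x,C_1R)$ and fall linearly to zero at radius $2C_1R$. The triangles on which $\chi$ is not constant lie in the annulus $\mathcal A$ with radii $R$ and $KR$. Taking $a$ to be the mean of $X$ on $\mathcal A$, inequality (8) gives
$$E(x,R)\lesssim\int_{\mathcal A}\Big(\frac{(X-a)^2}{R^2}+G^2\Big)+\Big(\frac R{\delta\rho(x)}\Big)^2 .$$
By Poincaré's inequality, the integral is $\lesssim E(x,KR)-E(x,R)$. Rearranging, as in Widman's hole-filling method [W], we get
$$E(x,R)\le(1-c)E(x,KR)+C\delta^{-2}(R/R_0)^2 .$$
Iteration proves (9) for $R\ge C_1\ell$, and monotonicity extends it to $R\ge c\ell$.

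A disk of radius $R<c\ell$ meets only boundedly many triangles, each of diameter $\approx\ell$. Each has $\int_\Delta G^2\lesssim Y^2(\ell/R_0)^{2\alpha'}$. This follows from the case already proved if $C\ell\le R_0$, and is trivial otherwise. Since $G$ is constant on each triangle, restricting to the disk gains a factor $(R/\ell)^2$. This completes (9).

Morrey's lemma [GT, Theorem 7.19] says that if $\int_{B'}|\nabla F|\le H\,(\operatorname{radius}B')^{1+\alpha'}$ for all subdisks $B'$ of a disk of radius $R$, then $F$ varies by $O(HR^{\alpha'})$ on that disk. With (9), it gives the first assertion.

For the second, the triangles concerned lie in $B(v,CR)$, and $e^X\approx M_v$ on that disk. Let $F$ be piecewise linear, with value at each vertex the gradient of $u$ on some incident triangle. Then $|\nabla F|\lesssim M_vG$ on the disk, so Morrey's lemma shows that $F$ varies by $O(\eta M_v)$. On each triangle concerned, $|F-W_\Delta|\lesssim M_v(\int_\Delta G^2)^{1/2}\lesssim\eta M_v$. $\Box$

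**Theorem 1.** *If $T$ has a $\theta$-good placement $f$, then it has a valid placement $h$ such that, at every interior vertex $v$:*

*(a) $|h(v)-f(v)|\le\sigma(v)$;*

*(b) on each triangle at $v$, both singular values of $Dh$ are $\approx\Lambda(v)$;*

*(c) if $\ell_v\le R\le c\rho(v)$, then $Dh$ varies by at most $C(R/\rho(v))^{\alpha'}\Lambda(v)$ over the triangles meeting $B(v,R)$.*

**Proof:** Take $h$ from Lemma 2 with $\varepsilon=cs^{1/\alpha}$, where $c$ is small. We first show that at interior vertices
$$|X(v)-\log\Lambda(v)|\lesssim Y+\log(1/s). \tag{10}$$
By (2), and (1) applied in $P$, the corners of triangles meeting $B(v,s\rho(v))$ have $\sigma\lesssim\sigma(v)$. So $|h-f|\lesssim\varepsilon\sigma(v)$ on this disk. Its image under $f$ contains a disk of radius $\gtrsim s^{1/\alpha}\sigma(v)$. Hence the oscillation of $u$ on it lies between $cs^{1/\alpha}\sigma(v)$ and $C\sigma(v)$.

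In particular, some triangle meeting the disk has $|W_\Delta|\gtrsim s^{1/\alpha}\Lambda(v)$. Since $X\ge\log|W_\Delta|$ on $\Delta$, Lemma 5 gives the lower bound on $X(v)$ in (10).

For the upper bound, choose $R=s\rho(v)(c/Y)^{1/\alpha'}$, so that $\eta$ in Lemma 5 is a small constant. If $\ell_v\le R$, then $u$ grows at rate at least $M_v/2$ along some radius of $B(v,R)$, so $M_v\lesssim\sigma(v)/R$. If $\ell_v>R$, the same bound holds because $h$ maps the edges at $v$ to segments of length $\lesssim\sigma(v)$. This proves (10).

We now bound $Y$. Let $x$ be an interior point in a triangle of diameter $\ell$, and put $R_0=s\rho(x)$. If $R_0<c\ell$, then $E(x,R_0)\lesssim1$. Otherwise, by (1), each triangle $\Delta$ meeting $B(x,c_0\rho(x))$ has diameter $\lesssim R_0+\operatorname{dist}(x,\Delta)$.

Let $\chi(y)$ equal one on $B(x,CR_0)$, vanish outside $B(x,c_0\rho(x))$, and be affine in $\log|y-x|$ in between. Then
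$$\sum_{vw}(\chi(v)-\chi(w))^2\lesssim\frac1{\log^2(1/s)}\int_{B(x,C\rho(x))}\frac{dy}{(R_0+|y-x|)^2}\lesssim\frac1{\log(1/s)} .$$
Also $\sum\chi^2\tau^2\lesssim\delta^{-2}$, and $\Lambda\approx\Lambda(x)$ on the support of $\chi$. Apply (8) with $a=\log\Lambda(x)$, use (10), and take the supremum over $x$:
$$Y^2\le\frac{CY^2}{\log(1/s)}+C\log(1/s)+C\delta^{-2}.$$

Since $C$ does not depend on $s$, we can fix $s$ so that the first term is at most $Y^2/2$. This fixes $\varepsilon$ and $\delta$, and bounds $Y$, in terms of $\theta$ alone. All the estimates are uniform in the direction $e$. So (b) follows from (10) and Lemma 3, and (c) follows from Lemma 5. $\Box$

## 5 Global Mesh Smoothing in Polynomial Time

The placement $h$ was defined using the unknown $f$. We now give it a short approximate description, for which we can search.

Let $\eta$ be a small constant, and choose a constant $\kappa$ so small that $\kappa^{\alpha'}\le\eta$. Scan the interior vertices, and call a vertex a *site* unless it lies within distance $\kappa\rho(a)$ of an earlier site $a$. Any two sites $a,b$ are then at least $\kappa\min\{\rho(a),\rho(b)\}$ apart. For a site $a$ and an interior vertex $v$, put
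$$\varphi_a(v)=\max\Big\{0,\ 2-\frac{|v-a|}{\kappa\rho(a)}\Big\},\qquad\chi_a(v)=\frac{\varphi_a(v)}{\sum_b\varphi_b(v)} .$$
The denominator is at least one, and its number of nonzero terms is bounded by an absolute constant.

A *labeling* assigns an affine map $A_a$ of the plane to each site. It determines a placement by $\hat h(v)=\sum_a\chi_a(v)A_a(v)$.

Define the *correct label* of $a$ as follows. Let $2^j\le\sigma(a)<2^{j+1}$. The value $A_a(a)$ is $h(a)$, with coordinates rounded to multiples of $\eta\kappa2^j$. The linear part is $Dh$ on some triangle at $a$, with entries rounded to multiples of $\eta2^j/\rho(a)$.

**Lemma 6.** *If $\eta$ is small enough, the correct labeling determines a $\theta'$-good placement, where $\theta'>0$ depends only on $\theta$.*

**Proof:** In this proof, constants do not depend on $\eta$ or $\kappa$. On the vertices in $B(a,4\kappa\rho(a))$, the function $A_a-h$ has size $O(\eta\kappa\sigma(a))$ and Lipschitz constant $O(\eta\Lambda(a))$. This is immediate if $a$ is the only such vertex. Otherwise $\ell_a\le4\kappa\rho(a)$, and it follows from Theorem 1(c).

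Let $g=\hat h-h$, so that $|g(v)|\lesssim\eta\kappa\sigma(v)$ at every vertex. We claim that for each edge $vw$ with $v$ interior,
$$|g(v)-g(w)|\lesssim\eta\Lambda(v)|v-w| .$$
If $|v-w|\ge\kappa\rho(v)$, this follows from the bound on $|g|$, since $\sigma(w)\lesssim\sigma(v)$. Otherwise both ends lie in $B(a,4\kappa\rho(a))$ for each site $a$ contributing to either, and $\sum_a|\chi_a(v)-\chi_a(w)|\lesssim|v-w|/(\kappa\rho(v))$. The claim then follows by applying the product rule to $g=\sum\chi_a(A_a-h)$.

So $\|D\hat h-Dh\|\lesssim\eta\Lambda(v)$ on the triangles at $v$. By Theorem 1(b), their images are positively oriented and have angles $\gtrsim1$. A triangle with no interior vertex is placed as in $f$. $\Box$

From now on $\eta$ and $\kappa$ are fixed, and constants may depend on them. Give each edge $xy$ of $T$ the *weight*
$$\frac{|x-y|}{\rho(x)+\rho(y)+|x-y|}\le1 .$$
Recall that a tree decomposition is a tree of vertex sets, called bags, in which each edge lies in some bag and the bags containing any given vertex form a subtree.

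**Lemma 7.** *In polynomial time we can find a tree decomposition of $T$ in which the interior vertices of each bag are covered by $O(k+1)$ paths of interior vertices, each of weight $O(\log n)$.*

**Proof:** We claim that, for some $D=O(\log n)$, the vertices within weighted distance $D$ of any vertex $v$ either include a boundary vertex or span a cycle enclosing a hole.

Suppose neither happens. Take the union of the open stars of these vertices, and fill in the bounded components of its complement. This gives a simply connected domain $U\subset\Omega$, which is a union of open simplices. By the Schwarz lemma and Koebe's quarter theorem, the hyperbolic metric of $U$ has density between $1/(2\operatorname{dist}(\cdot,\partial U))$ and $2/\operatorname{dist}(\cdot,\partial U)$.

A triangle with all three corners in $U$ has distance from $\partial U$ at least a constant times its diameter, so it has bounded hyperbolic area. There are $O(n)$ triangles, and the area of a hyperbolic disk grows exponentially with its radius. Hence a curve $\Gamma$ of hyperbolic length $O(\log n)$ joins $v$ to a triangle with a corner outside $U$. As $\rho\ge\operatorname{dist}(\cdot,\partial U)$, we have $\int_\Gamma|dx|/\rho\lesssim\log n$.

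For all but boundedly many of the triangles $\Delta$ that it meets, $\Gamma$ has length $\gtrsim\operatorname{diam}\Delta$ within the triangles touching $\Delta$. That part of the integral is at least a constant times the weight of the edges of $\Delta$. Each part is counted boundedly often. So a vertex outside $U$ has weighted distance $O(\log n)$ from $v$, a contradiction for suitable $D$. This proves the claim.

While some vertex is farther than $D$ from the boundary and from all cycles chosen so far, form its shortest path tree to depth $D$. By the claim, some fundamental cycle of this tree encloses a hole. Choose that cycle. The chosen cycles are disjoint from each other and from the boundary, and have weight at most $2D+1$.

These cycles cut $T$ into pieces, whose adjacencies form a tree. Each piece has at most $k+1$ boundary cycles, since its inner cycles enclose different holes. Every vertex is within distance $D$ of the boundary of its piece.

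In each piece, take a forest of shortest paths to its boundary, and cone off each boundary cycle to get a triangulated sphere. The forest, the cone edges, and at most $k$ further edges form a spanning tree. Any rooted spanning tree of a triangulated sphere yields a tree decomposition with one bag per face, consisting of the tree paths from its three corners to the root [RS, E]. After deleting the cone vertices, each of our bags is covered by $O(k+1)$ forest paths.

Add to every bag the chosen cycles that bound its piece. Finally, join the decompositions of each pair of adjacent pieces by an edge. $\Box$

For each site $a$, define a set of vertices $S_a$ as follows. If $a$ is the only vertex in $B(a,2\kappa\rho(a))$, let $S_a=\{a\}$. Otherwise let $S_a$ consist of the corners of all triangles meeting that disk. In both cases $S_a$ is connected and contains the support of $\chi_a$. By (1), it lies in $B(a,c_0\rho(a))$, as $\kappa$ is small.

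**Lemma 8.** *Given a path of interior vertices of weight $O(\log n)$, we can list in polynomial time a set of labelings of the sites whose sets $S_a$ meet the path, one of which is correct.*

**Proof:** The *address* of an interior vertex $x$ consists of the integer $j$ with $2^j\le\sigma(x)<2^{j+1}$, and the square containing $f(x)$ in the grid of spacing $2^j$.

We can list $O(n^2)$ candidates for any address. All edge lengths in $f$ are within a factor $C^n$ of the length of a given boundary edge, and $L_x\lesssim\sigma(x)\le\operatorname{diam}P$. This leaves $O(n)$ values of $j$. By (1), the boundary edge nearest $f(x)$ has length $\lesssim\sigma(x)$. So $f(x)$ is within distance $O(2^j)$ of a boundary vertex.

Let $x_0$ be the first vertex of the path. Let $x_{i+1}$ be the first vertex after $x_i$ that lies outside $B(x_i,c_0\rho(x_i))$. The subpath from $x_i$ to $x_{i+1}$ has weight $\gtrsim1$, so there are $O(\log n)$ of these vertices. By (2), together with the size bounds for the last edge, $\sigma(x_{i+1})\approx\sigma(x_i)$ and $|f(x_{i+1})-f(x_i)|\lesssim\sigma(x_i)$. So the address of $x_i$ leaves $O(1)$ possibilities for that of $x_{i+1}$.

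If $S_a$ meets $B(x_i,c_0\rho(x_i))$, then $\rho(a)\approx\rho(x_i)$ and $|a-x_i|\lesssim\rho(x_i)$. There are $O(1)$ such sites. By (2), each has $\sigma(a)\approx\sigma(x_i)$ and $|f(a)-f(x_i)|\lesssim\sigma(x_i)$. By Theorem 1(a,b), the address of $x_i$ leaves $O(1)$ possibilities for its correct label.

In all there are $O(n^2)\,C^{O(\log n)}$ combinations. $\Box$

**Theorem 2.** *For every $\theta>0$ there are $\theta'>0$ and $C$ with the following property. Given an $n$-vertex mesh of a polygon with $k$ holes that has a $\theta$-good placement, we can compute a $\theta'$-good placement using $n^{C(k+1)}$ arithmetic operations.*

**Proof:** Compute the circle packing, the sites, and the decomposition of Lemma 7. Replace each bag by the set of sites $a$ for which $S_a$ meets it. Since $S_a$ is connected, the new bags containing $a$ form a subtree. The corners of any triangle lie in a common original bag, so all sites that affect the triangle lie in a common new bag.

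By Lemma 8, we can list $n^{O(k+1)}$ labelings for each bag, including the correct one. Assign each triangle to a bag containing its sites. Discard the labelings that make an assigned triangle inverted or give it an angle below $\theta'$.

Dynamic programming over the tree now finds one remaining labeling per bag, with adjacent bags agreeing on their common sites, whenever such a choice exists. By Lemma 6, the correct labeling is such a choice. Any such choice defines a $\theta'$-good placement.

The packing need not be known exactly. Its radii differ by factors of at most $C^n$. So, with the largest radius normalized to one, $O(n)$ bits give the coordinates to any fixed small fraction of the smallest radius. This precision is attainable in polynomial time [Mo]. Using such coordinates changes the estimates of this section only by constant factors. The labels also have polynomial bit length when the input is rational. $\Box$

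## 6 Polygons with Many Holes

Extending a partial straight-line drawing is NP-hard [Pa], and drawing a graph in a polygonal region is complete for the existential theory of the reals [LMM]. We show that, once there are many holes, the promise of a good placement does not help.

**Theorem 3.** *There is a $\theta_0>0$ such that it is NP-hard to distinguish meshes of polygons with holes that have a $\theta_0$-good placement from those that have no valid placement.*

**Proof:** We reduce from planar satisfiability with two or three literals per clause and three occurrences per variable [DJ]. We may assume that the incidence graph is connected. Let $\varepsilon$ be a small absolute constant.

Draw the graph on a square grid of spacing two, with boundedly many bends per edge [TT]. Call the resulting grid paths *wires*, and direct them from variables to clauses. After scaling and local rerouting, each wire has a straight run of at least $20/\varepsilon$ grid edges. Each clause consists of three horizontally consecutive grid points, entered by its wires from below. The grid points used will be the interior vertices of the mesh. All other vertices will be boundary vertices.

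**Tracks.** Each grid point $v$ used gets a direction $d_v\in\{\pm1\}^2$ and a *track* of positions $v+\varepsilon a\,d_v$, with parameter $|a|<2$. At a variable, a wire for a positive literal starts with direction $(1,1)$. A wire for a negative literal starts with $(-1,-1)$, and so sees the opposite parameter.

Along a wire edge $uv$, the component of $d_v$ across the edge is opposite to that of $d_u$. The component along the edge points back toward $u$. The only exception is the middle vertex of a clause, whose direction points upward and whose track is lowered by $3\varepsilon/2$. In a clause with two literals, one outer vertex has no wire. It gets a downward direction, and its track is shortened to $0.9<a<1.1$.

**Wires.** Choose coordinates in which $u=(-1,0)$, $v=(1,0)$, $d_u=(p,1)$ and $d_v=(q,-1)$. Put a triangle on each side of $uv$. The lower one has apex $(0,-1/10)$. The upper one has apex $(0,g\varepsilon^2)$, where $g=-0.9$ if $p=q=-1$, and $g=3$ otherwise. For parameters $a$ at $u$ and $b$ at $v$, the upper triangle is positively oriented exactly when
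$$a-b+\varepsilon(p+q)ab<2g\varepsilon+O(\varepsilon^2). \tag{11}$$
If $v$ is the middle vertex of a clause, then $g=3$ and the left side has an additional term $-3\varepsilon a/2$.

**Clauses.** For the vertices $u,v,w$ of a clause, add the triangle $uvw$, oriented to have $v$ below $uw$. On the outer side of each of its edges add a triangle, with apex at distance $1/10$ from the midpoint of the corresponding grid segment. For parameters $a,b,c$, the triangle $uvw$ is positively oriented exactly when
$$a+2b+c<3+O(\varepsilon). \tag{12}$$

**Confinement.** A *spike* at $v$ is a pair of triangles $vzz'$ and $vz'z''$ whose tip $z'$ is farther from $v$ than $z$ and $z''$ are. Both are positively oriented exactly when $v$ lies in the wedge at $z'$ spanned by $z$ and $z''$. Give each interior vertex two spikes, pointing obliquely downward. The first runs along the line of its track, and holds the vertex within $\varepsilon^3$ of that line. The second is transverse, and cuts out the allowed range of parameters.

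Complete the star of each vertex by fans with new vertices within distance $1/4$ of its grid point. The fans have fixed nondegenerate shapes as $\varepsilon\to0$. The result is a mesh of polynomial size, whose polygon is a thickening of the drawing.

Suppose the formula is satisfiable. Use parameter $-1$ along the wires of true literals, and $+1$ on the other wires and at unused clause vertices. Then (11) and (12) hold, and the placement is valid. Only finitely many triangle shapes occur, independently of the formula. Let $\theta_0$ be their least angle.

Conversely, take a valid placement. The spikes hold the vertices within $\varepsilon^3$ of their tracks, so (11) and (12) apply. Call a variable true if its parameter in direction $(1,1)$ is negative. The wire of a false literal then starts with a nonnegative parameter.

Each wire edge lowers the parameter by at most $O(\varepsilon)$, and all but boundedly many edges of a wire have $p=q=-1$. On these edges, (11) reads
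$$b>a+\varepsilon(1.8-2ab)-O(\varepsilon^2).$$
For $a\ge-0.9$ this implies $b\ge\min\{a+\varepsilon/10,\ 0.9\}$. Otherwise we would have $|a-b|=O(\varepsilon)$ and $ab\le0.81+O(\varepsilon)$, and the inequality would fail.

Because of its long straight run, the wire of a false literal therefore ends with parameter at least $0.9-O(\varepsilon)>0.8$. By (12), no clause has all three parameters above $0.8$. So every clause contains a true literal. $\Box$

## 7 Conclusions

For polygons with boundedly many holes, a mesh that can be made well shaped by smoothing can be made well shaped in polynomial time, with a loss of quality independent of its size. For polygons with arbitrarily many holes this is impossible unless P = NP.

The most pressing remaining question is quantitative: can $\theta'$ be made polynomial, or even linear, in $\theta$? We also do not know whether the exponent of the running time must depend on $\theta$. Finally, our proof uses planarity at almost every step, and it leaves open the corresponding question for tetrahedral meshes of a ball.
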